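\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of marginal stability for fronts\\[2pt] near the onset of instability}
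\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Avery proved that a reaction-diffusion system has marginally stable pulled fronts when its kinetics are close to a transcritical, saddle-node, or supercritical pitchfork bifurcation. We give an elementary proof of this theorem. The front is obtained by a contraction in a weakly weighted space, with no ansatz for its tails. One energy estimate, valid on the whole closed right half plane, then excludes both eigenvalues and a resonance at the origin. Applied to the derivative of the front, the same result gives the generic decay in the leading edge. Neither Fredholm theory nor an Evans function is needed.
\end{abstract}

\section{Introduction}

When a uniform state of an extended medium turns unstable, it is rarely replaced everywhere at once. A disturbance saturates near the place where it was seeded, and the new state then advances behind a front. One would like to know how fast this front moves and what it leaves behind.

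For scalar equations, maximum principles and probabilistic methods give detailed answers \cite{KPP,AW,Bramson}. For systems, the main guide is \emph{marginal stability} \cite{vS}: the observed front should be the one whose spectrum, in an optimal exponential weight, just touches the imaginary axis. The front is called \emph{pulled} if this critical spectrum comes from the unstable state ahead of it. Avery and Scheel \cite{AS} and Avery \cite{AvSys} proved that marginally stable pulled fronts are indeed selected; see \cite{Survey} for a survey. For a given model, it remains to find such a front.

We study this problem for
\begin{equation}\label{e:RD}
\bu_t=\bD\bu_{xx}+f(\bu;\mu),\qquad \bu(x,t)\in\R^n,\quad x\in\R,
\end{equation}
with $f$ smooth, and give a new proof of the main theorem of \cite{Av}.

\begin{thm}[Avery]\label{t:main}
Let \eqref{e:RD} have the transcritical form \eqref{e:T}, the saddle-node form \eqref{e:S}, or the supercritical pitchfork form \eqref{e:P}. For all small $\mu>0$, the unstable state is invaded by a marginally stable pulled front. That is, Hypotheses \ref{h:1}--\ref{h:4} below hold.
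\end{thm}

The three forms and the assumptions on them, including the block diagonal diffusion and the exclusion \eqref{e:turing} of Turing instabilities, are those with which \cite[Theorems 3.1, 4.1 and 5.1]{Av} make the theorem precise.

After rescaling, each system is a singular perturbation of a Fisher-KPP equation. Raugel and Kirchg\"assner \cite{RK} used this in the transcritical case with $\bD=I$, obtaining fronts from a center manifold and their nonlinear stability from energy functionals. The proof in \cite{Av} follows Avery and Gar\'enaux \cite{AG}. It builds the tail of the front into a far-field/core ansatz and solves for the core by Fredholm theory. A second such ansatz and a Lyapunov-Schmidt reduction produce an Evans-type function for small eigenvalues, whose nonvanishing in the limit is taken from \cite{AG}. The remaining eigenvalues are excluded by a separate perturbation argument.

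Two observations let us drop these steps. First, the precise tail is not needed to construct the front or to study its spectrum. It can be deduced afterwards, since a degenerate tail would make the derivative of the front a resonance. Second, in the critical weight the Fisher-KPP linearization is $\partial_y^2-\rho$ with $\rho>0$, and every perturbation of the eigenvalue problem is small compared with $\int|w'|^2+(\rho+|\lambda|)|w|^2$. This holds uniformly for $\Re\lambda\ge0$, so there is no need to distinguish small, intermediate and large $\lambda$.

Several ingredients are borrowed. The scalings are those of \cite{RK,Av}, apart from the amplitude of the stable components. The elimination of these components follows \cite{Av}, and Lemma \ref{l:N} is our counterpart of the preconditioner estimates in \cite{Av,AG}. Conjugation to a Schr\"odinger operator goes back to Sattinger \cite{Sat}, weighted energies for these fronts appear in \cite{RK}, and the link between degenerate tails and resonances is familiar from \cite{AS,AHS}. Beyond textbook analysis, the proof of Theorem \ref{t:main} uses only the existence of the scalar front \cite{KPP}.

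Section \ref{s:hyp} recalls the definition of marginal stability. Section \ref{s:T} treats the transcritical bifurcation, by way of a rescaled system general enough for all three cases. Sections \ref{s:S} and \ref{s:P} bring the other two bifurcations into that form.

\section{Marginal stability and front selection}\label{s:hyp}

We recall the four conditions of \cite{AvSys,Av}. Fix $\mu$, place the unstable equilibrium at $\bu=0$, and let
\[
d_c(\lambda,\nu)=\det\big(\bD\nu^2+c\nu+f'(0)-\lambda\big)
\]
be its dispersion relation in the frame of speed $c$.

\begin{hyp}[Linear spreading speed]\label{h:1}
There are $c_*,\eta_*>0$ with the following properties.
\begin{enumerate}
\item[(i)] Near $(\lambda,\zeta)=0$ we have $d_{c_*}(\lambda,\zeta-\eta_*)=d_{10}\lambda+d_{02}\zeta^2+\rO(\lambda\zeta,\zeta^3,\lambda^2)$, with real coefficients and $d_{10}d_{02}<0$.
\item[(ii)] The only zero of $d_{c_*}(\lambda,ik-\eta_*)$ with $k\in\R$ and $\Re\lambda\ge0$ is $\lambda=k=0$.
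\end{enumerate}
\end{hyp}

\begin{hyp}[Critical front]\label{h:2}
There is a solution $\bq_*(x-c_*t)$ whose profile tends exponentially to a state $\bu_-$ at $-\infty$, and satisfies
\begin{equation}\label{e:tail}
\bq_*(y)=\big[b(\bu^0y+\bu^1)+a\bu^0\big]e^{-\eta_*y}+\rO(e^{-\eta y}),\qquad y\to+\infty,
\end{equation}
with $\eta>\eta_*$, $a,b\in\R$, $\bu^0,\bu^1\in\R^n$, and $b\bu^0\neq0$.
\end{hyp}

\begin{hyp}[Stable wake]\label{h:3}
The matrix $-\bD k^2+ic_*k+f'(\bu_-)-\lambda$ is invertible whenever $k\in\R$ and $\Re\lambda\ge0$.
\end{hyp}

Let $\omega_*$ be smooth and positive, equal to $1$ for $y\le-1$ and to $e^{\eta_*y}$ for $y\ge1$. Set
\[
\cA=\bD\partial_y^2+c_*\partial_y+f'(\bq_*),\qquad \cL=\omega_*\cA\,\omega_*^{-1}.
\]

\begin{hyp}[No eigenvalues or resonance]\label{h:4}
The operator $\cL:H^2\subset L^2\to L^2$ has no eigenvalue in $\Re\lambda\ge0$, and $\cL\mathbf{w}=0$ has no nonzero bounded solution.
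\end{hyp}

These conditions are unaffected by positive rescalings of $x$ and $t$ and by invertible linear changes of $\bu$. They have the following dynamical consequence, which we use only for the corollaries. Write $x_+=\max(x,0)$.

\begin{thm}[{\cite[Theorem 1]{AvSys}}]\label{t:sel}
Under Hypotheses \ref{h:1}--\ref{h:4}, the front $\bq_*$ is \emph{selected}, in the following sense. Given $2<r<17/8$ and $\epsilon_0>0$, there is a set of initial data, open for the norm $\|(1+x_+)^r\omega_*\,\cdot\,\|_{L^\infty}$ and containing data that vanish for all large $x$, whose solutions satisfy
\[
\sup_{x\in\R}\frac{\omega_*(x)}{1+x_+}\Big|\bu\Big(x+c_*t-\frac{3}{2\eta_*}\log t+x_\infty,\,t\Big)-\bq_*(x)\Big|<\epsilon_0
\]
for all large $t$. The shift $x_\infty$ depends on the initial datum.
\end{thm}

\section{Transcritical bifurcation}\label{s:T}

For $(u,v)\in\R\times\R^{n-1}$, consider
\begin{equation}\label{e:T}
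\begin{aligned}
u_t&=u_{xx}+\mu u-u^2+f_0(u,v;\mu), &\qquad f_0&=\rO(\mu^2u^2,u|v|,|v|^2,u^3),\\
v_t&=Dv_{xx}-Kv+f_1(u,v;\mu), & f_1&=\rO(\mu|v|,u^2,|v|^2,u|v|).
\end{aligned}
\end{equation}
Throughout the paper, $f_0$ and $f_1$ are smooth, the real matrices $D$ and $K$ have positive eigenvalues, and
\begin{equation}\label{e:turing}
Dk^2+K+\lambda\ \text{ is invertible for all }k\in\R,\ \Re\lambda\ge0.
\end{equation}
Put $\mu=\eps^2$, $y=\eps x$, $\tau=\eps^2t$, $u=\eps^2U$ and $v=\eps^3V$. This gives
\begin{equation}\label{e:scaled}
\begin{aligned}
U_\tau&=U_{yy}+U-U^p+g_0(U,V),\\
\eps^2V_\tau&=\eps^2DV_{yy}-KV+g_1(U,V),
\end{aligned}
\end{equation}
with $p=2$, $g_0=\eps^{-4}f_0$ and $g_1=\eps^{-3}f_1$. For bounded $(U,V)$ we have $f_0=\rO(\eps^5)$ and $f_1=\rO(\eps^4)$. Writing $\delta=\sqrt\eps$, we see from Taylor's theorem that
\begin{equation}\label{e:g}
g=(g_0,g_1)\text{ is smooth in }(U,V,\delta),\text{ and vanishes if }\delta=0\text{ or }(U,V)=0.
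\end{equation}

\begin{thm}\label{t:scaled}
Let $p\in\{2,3\}$ and $\eps=\delta^2$, and let $g$ be any function satisfying \eqref{e:g}. For small $\delta>0$, Hypotheses \ref{h:1}--\ref{h:4} hold for \eqref{e:scaled}, with $(c_*,\eta_*)=(2,1)+\rO(\delta)$ and $\bu_-=(1,0)+\rO(\delta)$. If $g_0'(0)=0$, then $(c_*,\eta_*)=(2,1)$.
\end{thm}

In the proof, $\delta$ is small and constants $C$ are independent of $\delta$ and $\lambda$. By \eqref{e:g}, $g$ is $\rO(\delta)$ in $C^2$ on bounded sets. We move the linear term $\partial_Vg_1(0)V$ out of $g_1$ and into $-KV$. Then $K$ is replaced by $K_\delta=K+\rO(\delta)$, and
\[
g'(0)=\begin{pmatrix}\alpha&\beta\\ \gamma&0\end{pmatrix}=\rO(\delta).
\]
In a frame of speed $c\in[1,3]$, the linearization of \eqref{e:scaled} at the origin has the symbol
\[
M(\lambda,\nu)=\begin{pmatrix}\nu^2+c\nu+1+\alpha-\lambda&\beta\\ \gamma&N(\lambda,\nu)\end{pmatrix},\qquad
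N(\lambda,\nu)=\eps^2(D\nu^2+c\nu-\lambda)-K_\delta.
\]
We begin by inverting $N$.

\begin{lemma}\label{l:N}
For $\Re\lambda\ge0$ and $|\Re\nu|\le3$, we have
\[
N(\lambda,\nu)^{-1}=\int_\R e^{-\nu y}\,\Gamma_\lambda(y)\,dy,\qquad\text{where}\quad \int_\R e^{3|y|}|\Gamma_\lambda(y)|\,dy\le C.
\]
In particular $|N(\lambda,\nu)^{-1}|\le C$.
\end{lemma}

\begin{proof}
Let $k\in\R$ and $\Re\Lambda\ge0$. The matrix $Dk^2+\Lambda$ is invertible unless $k=\Lambda=0$, so by homogeneity its inverse has norm at most $C/(k^2+|\Lambda|)$. Hence
\[
|(Dk^2+K+\Lambda)^{-1}|\le C/(1+k^2)
\]
when $k^2+|\Lambda|$ is large. By \eqref{e:turing} and compactness, this bound holds for all such $k$ and $\Lambda$.

Let $|\Re\eps\nu|\le\theta\le1$ and $k=\Im\eps\nu$. Then $N$ differs from $-(Dk^2+K+\eps^2\lambda)$ by at most $C(\theta+\delta)(1+|k|)$. For a small fixed $\theta>0$, a Neumann series gives $|N^{-1}|\le C/(1+|\eps\nu|^2)$ on this strip. Define $\Gamma_\lambda(y)=\frac1{2\pi i}\int_{i\R}e^{\nu y}N^{-1}d\nu$. Shifting the contour to $\Re\nu=-\operatorname{sign}(y)\,\theta/\eps$ gives $|\Gamma_\lambda(y)|\le C\eps^{-1}e^{-\theta|y|/\eps}$. This proves the integral bound, and the formula follows by Fourier inversion and analyticity in $\nu$.
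\end{proof}

The dispersion relation now factors as $d_c=\det(\eps^{-2}N)\,s$, with the scalar Schur complement
\[
s(\lambda,\nu)=\nu^2+c\nu+1-\lambda+r(\lambda,\nu),\qquad r=\alpha-\beta N^{-1}\gamma.
\]
We will twice use the inequality
\begin{equation}\label{e:sector}
|t+\lambda|\ge(t+|\lambda|)/\sqrt2\qquad\text{for }t\ge0,\ \Re\lambda\ge0.
\end{equation}

\begin{lemma}\label{l:speed}
Hypothesis \ref{h:1} holds with $(c_*,\eta_*)=(2,1)+\rO(\delta)$, and with $(c_*,\eta_*)=(2,1)$ if $g_0'(0)=0$. For $c=c_*$,
\begin{equation}\label{e:symbol}
|s(\lambda,\zeta-\eta_*)-(\zeta^2-\lambda)|\le C\delta\,(|\zeta|^2+|\lambda|)\qquad\text{if }\Re\lambda\ge0,\ |\Re\zeta|\le\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
At $\delta=0$, the real equations $s(0,\nu)=\partial_\nu s(0,\nu)=0$ read $\nu^2+c\nu+1=2\nu+c=0$. They have the nondegenerate solution $(c,\nu)=(2,-1)$, which the implicit function theorem continues to a solution $(c_*,-\eta_*)$. If $g_0'(0)=0$, then $r\equiv0$ and the solution does not move.

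By Lemma \ref{l:N}, both $r$ and $\partial_\lambda r=-\eps^2\beta N^{-2}\gamma$ are $\rO(\delta)$ for $\Re\lambda\ge0$ and $|\Re\nu|\le3$. By Cauchy's estimate, so is $\partial_\nu^2r$ for $|\Re\nu|\le2$. Thus $\partial_\lambda s=-1+\rO(\delta)$ and $\partial_\nu^2s=2+\rO(\delta)$ uniformly there. Taylor's formula at the double root gives \eqref{e:symbol}. It also gives condition (i), since $\det N(0,-\eta_*)$ is real and nonzero. Condition (ii) follows from \eqref{e:symbol} with $\zeta=ik$ and \eqref{e:sector} with $t=k^2$.
\end{proof}

From now on $c=c_*$. To construct the front, we start from the critical Fisher-KPP profile \cite{KPP}, which satisfies
\[
q''+2q'+q-q^p=0,\qquad q(-\infty)=1,\quad q(+\infty)=0,\quad q'<0.
\]
Its orbit in the $(q,q')$-plane leaves a saddle along the unstable direction and enters a degenerate node along the only eigendirection. The slope $\sigma=q''/q'$ of the orbit therefore has the limits $\sigma(-\infty)=\sqrt p-1$ and $\sigma(+\infty)=-1$. Set
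\[
\rho=pq^{p-1},\qquad m(y)=\min(1,e^{-3y/4}).
\]
Let $X$ be the Banach space of continuous real functions $h$ that have a limit at $-\infty$ and finite norm $\|h\|_X=\sup|h|/m$. Let $X^1=\{h:h,h'\in X\}$, with the sum of the two norms. The weight is weak enough that $q$ itself lies in $X^1$.

\begin{lemma}\label{l:exist}
The system \eqref{e:scaled} has a traveling wave of speed $c_*$ with profile $\bq_*\in X^n$ satisfying
\begin{equation}\label{e:close}
|\bq_*(y)-(q(y),0)|\le C\delta\,m(y).
\end{equation}
\end{lemma}

\begin{proof}
Since it annihilates $q'$, the scalar linearization factors as
\[
\cA_0:=\partial_y^2+2\partial_y+1-\rho=(\partial_y+2+\sigma)(\partial_y-\sigma).
\]
Each factor has the form $\partial_y+\ell(y)$ with $\ell(-\infty)\ne0$ and $\ell(+\infty)=1$. We solve $\psi'+\ell\psi=h$ by
\[
\psi(y)=\int_{y_0}^y e^{-\int_t^y\ell}\,h(t)\,dt,\qquad
y_0=\begin{cases}-\infty,&\ell(-\infty)>0,\\ 0,&\ell(-\infty)<0.\end{cases}
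\]
For $y\le0$ the kernel decays exponentially in $|y-t|$. Hence $|\psi|\le C\|h\|_X$ there, and $\psi(-\infty)=h(-\infty)/\ell(-\infty)$ by dominated convergence. For $0\le t\le y$ the kernel is at most $Ce^{-7(y-t)/8}$, so $|\psi|\le C\|h\|_Xm$ for $y\ge0$ as well. Thus $h\mapsto\psi$ is bounded from $X$ to $X^1$. Composing the two solution operators gives a bounded right inverse $S:X\to X^1$ of $\cA_0$.

A profile $(q+\phi,V)$ solves the traveling wave equations if $(\phi,V)\in X^1\times X^{n-1}$ satisfies
\begin{align*}
\phi&=S\big[(2-c_*)(q+\phi)'+(q+\phi)^p-q^p-\rho\phi-g_0(q+\phi,V)\big],\\
V&=-\Gamma_0*g_1(q+\phi,V).
\end{align*}
By Lemma \ref{l:N}, convolution with the real kernel $\Gamma_0$ is bounded on $X^{n-1}$, uniformly in $\delta$. So the right side has norm at most $C_1\delta$ at $(\phi,V)=0$, and has Lipschitz constant at most $C(\delta+R)$ on the ball of radius $R\le1$. It is therefore a contraction of the ball of radius $2C_1\delta$. The fixed point solves the traveling wave equations in distributions, and hence is smooth.
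\end{proof}

Below we use a standard consequence of interpolation. For fixed $\delta$, a solution of $\bD\bu''+c_*\bu'=B(y)\bu$ with $B$ bounded satisfies
\begin{equation}\label{e:interp}
|\bu'(y)|+|\bu''(y)|\le \mathrm{const}\cdot\sup_{|t-y|\le1}|\bu(t)|.
\end{equation}
By the mean value theorem, this applies to the difference between $\bq_*$ and any equilibrium.

\begin{lemma}\label{l:wake}
The state $\bu_-:=\bq_*(-\infty)=(1,0)+\rO(\delta)$ satisfies Hypothesis \ref{h:3}, and $(\bq_*,\bq_*')\to(\bu_-,0)$ exponentially at $-\infty$.
\end{lemma}

\begin{proof}
The constant $\bu_-$ is a locally uniform limit of translates of $\bq_*$, so it is an equilibrium. By \eqref{e:interp}, $\bq_*'(-\infty)=0$. After its last $n-1$ rows are multiplied by $\eps^2$, the matrix in Hypothesis \ref{h:3} becomes
\[
\operatorname{diag}\big(-k^2+ic_*k+1-p-\lambda,\ N(\lambda,ik)\big)+\rO(\delta).
\]
The first entry has real part at most $-1$, and $|N^{-1}|\le C$, so this matrix is invertible. Taking $\lambda=0$ shows that $(\bu_-,0)$ is a hyperbolic equilibrium of the traveling wave equation. Convergence to it is therefore exponential.
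\end{proof}

We come to the main step. Since $H^2$ functions are bounded, the next statement contains both parts of Hypothesis \ref{h:4}.

\begin{prop}\label{p:liouville}
If $\Re\lambda\ge0$, $\cA\bu=\lambda\bu$, and $\omega_*\bu$ is bounded, then $\bu=0$.
\end{prop}

\begin{proof}
For $0<\kappa\le\frac12$, let $(w,z)=e^{(\eta_*-\kappa)y}\bu$, with $w$ scalar. This function decays exponentially at both ends, and lies in $H^2$ by \eqref{e:interp}. Writing $\|\cdot\|$ for the $L^2$ norm, we have $\|w\|^2=\rO(1/\kappa)$ for fixed $\bu$, so
\begin{equation}\label{e:kappa}
\kappa^2\|w\|^2\to0\qquad\text{as }\kappa\to0.
\end{equation}
The constants $C$ below do not depend on $\kappa$. Define
\[
\cE=\int_\R|w'|^2+\rho|w|^2\,dy,\qquad \|h\|_\pm=\|m^{\pm1/2}h\|.
\]
Since $\rho\ge\rho(0)>0$ for $y\le0$, we have $\|w\|^2_{H^1(-\infty,0)}\le C\cE$, and so $|w(0)|^2\le C\cE$. Cauchy-Schwarz then gives $|w(y)|^2\le C(1+y)\cE$ for $y\ge0$. Integrating against $m$, we obtain the Hardy-type inequality
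\begin{equation}\label{e:hardy}
\|w\|_+^2\le C\cE.
\end{equation}

\emph{Elimination of $z$.} By \eqref{e:close}, the first component $U_*$ of $\bq_*$ satisfies $|pU_*^{p-1}-\rho|\le C\delta m$, and also $|g'(\bq_*)-g'(0)|\le C\delta m$. The eigenvalue equation thus reads
\[
M(\lambda,\partial_y+\kappa-\eta_*)\begin{pmatrix}w\\ z\end{pmatrix}=\begin{pmatrix}\rho w+h_0\\ h_1\end{pmatrix},
\qquad |h_0|+|h_1|\le C\delta m\,(|w|+|z|).
\]
Regard $N^{-1}$ and $s$ as Fourier multipliers, evaluated at $\nu=ik+\kappa-\eta_*$. Then
\begin{equation}\label{e:reduced}
z=N^{-1}(h_1-\gamma w),\qquad sw=\rho w+h,\qquad h:=h_0-\beta N^{-1}h_1.
\end{equation}
Here $N^{-1}$ is convolution with $e^{(\eta_*-\kappa)y}\Gamma_\lambda(y)$. Because $m(y)/m(t)\le e^{|y-t|}$, Lemma \ref{l:N} and Young's inequality show that $N^{-1}$ has norm at most $C$ for each of $\|\cdot\|_\pm$. Moreover,
\[
\|h_j\|_+\le\|h_j\|_-\le C\delta(\|w\|_++\|z\|_+),\qquad j=0,1.
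\]
Inserting this in \eqref{e:reduced} and absorbing the term $C\delta\|z\|_+$, we find
\begin{equation}\label{e:small}
\|z\|_++\|h\|_-\le C\delta\|w\|_+.
\end{equation}

\emph{The energy estimate.} Pair the equation $sw=\rho w+h$ with $w$. With the unitary Fourier transform, the result is
\begin{equation}\label{e:energy}
\cE+\lambda\|w\|^2=\int_\R(s+k^2+\lambda)|\hat w|^2\,dk-\int_\R h\bar w\,dy.
\end{equation}
The last integral has modulus at most $\|h\|_-\|w\|_+\le C\delta\cE$, by \eqref{e:small} and \eqref{e:hardy}. For the first integral, \eqref{e:symbol} with $\zeta=\kappa+ik$ gives
\[
|s+k^2+\lambda|\le\kappa^2+2\kappa|k|+C\delta(\kappa^2+k^2+|\lambda|)\le\tfrac14(k^2+|\lambda|)+10\kappa^2.
\]
Applying \eqref{e:sector} to the left side of \eqref{e:energy}, we conclude that
\[
\Big(\frac1{\sqrt2}-\frac14-C\delta\Big)\big(\cE+|\lambda|\,\|w\|^2\big)\le10\kappa^2\|w\|^2.
\]
Now let $\kappa\to0$. Then $\cE\to0$ by \eqref{e:kappa}, so $\|w\|_++\|z\|_+\to0$ by \eqref{e:hardy} and \eqref{e:small}. Fatou's lemma gives $\int m\,e^{2\eta_*y}|\bu|^2\,dy=0$.
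\end{proof}

The shape of the leading edge is now a consequence.

\begin{lemma}\label{l:tail}
The front satisfies \eqref{e:tail}, with $\eta=5/4$ and $b\bu^0\ne0$.
\end{lemma}

\begin{proof}
Fix $\delta$. By \eqref{e:close} and \eqref{e:interp}, $Y=(\bq_*,\bq_*')$ is $\rO(e^{-3y/4})$ as $y\to+\infty$. It therefore solves $Y'=JY+\rO(e^{-3y/2})$, where the constant matrix $J$ has characteristic polynomial proportional to $d_{c_*}(0,\nu)$. By \eqref{e:symbol}, the only eigenvalue of $J$ with real part in $[-\frac54,-\frac34]$ is the double eigenvalue $-\eta_*$. It forms a Jordan block, since $M(0,-\eta_*)$ contains the invertible block $N$ and so has a one-dimensional kernel.

Apply variation of constants in each generalized eigenspace of $J$, integrating from $0$ if $\Re\nu<-\frac54$ and from $+\infty$ otherwise. The decay of $Y$ excludes homogeneous terms with $\Re\nu>-\frac34$. Hence
\[
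Y(y)=e^{Jy}Y_0+\rO(e^{-5y/4}),
\]
with $Y_0$ in the real generalized eigenspace of $-\eta_*$. This is \eqref{e:tail}, with $\bu^0$ spanning $\ker M(0,-\eta_*)$.

If $b=0$, then $Y=\rO(e^{-\eta_*y})$, so $\omega_*\bq_*'$ is bounded on $\R$. As $\cA\bq_*'=0$, Proposition \ref{p:liouville} gives $\bq_*'=0$. This is impossible, because $\bq_*$ connects $\bu_-\neq0$ to $0$.
\end{proof}

Lemma \ref{l:speed} gives Hypothesis \ref{h:1}, Lemmas \ref{l:exist}, \ref{l:wake} and \ref{l:tail} give Hypotheses \ref{h:2} and \ref{h:3}, and Proposition \ref{p:liouville} gives Hypothesis \ref{h:4}. This proves Theorem \ref{t:scaled}. For \eqref{e:T} we have $g_0'(0)=0$. Undoing the scaling and using Theorem \ref{t:sel}, we obtain the transcritical case of Theorem \ref{t:main} together with its dynamical consequence.

\begin{corollary}
For small $\mu>0$, the system \eqref{e:T} satisfies Hypotheses \ref{h:1}--\ref{h:4}, and has a selected front of speed $2\sqrt\mu$.
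\end{corollary}

\section{Saddle-node bifurcation}\label{s:S}

With $D$, $K$ and $f_1$ as in Section \ref{s:T}, consider
\begin{equation}\label{e:S}
\begin{aligned}
u_t&=u_{xx}+\mu-u^2+f_0(u,v;\mu),\qquad f_0=\rO(\mu u,\mu|v|,u|v|,|v|^2,u^3),\\
v_t&=Dv_{xx}-Kv+f_1(u,v;\mu).
\end{aligned}
\end{equation}

\begin{thm}
For small $\mu>0$, Hypotheses \ref{h:1}--\ref{h:4} hold for \eqref{e:S} at an unstable equilibrium $(u,v)=(-\sqrt\mu,0)+\mathrm{o}(\sqrt\mu)$.
\end{thm}

\begin{proof}
Put $\mu=\eps^4/4$, $y=\eps x$, $\tau=\eps^2t$, $u=\eps^2(U-\frac12)$ and $v=\eps^3V$. We obtain \eqref{e:scaled} with $p=2$, $g_0=\eps^{-4}f_0$ and $g_1=\eps^{-3}f_1$. Again $f_0=\rO(\eps^5)$ and $f_1=\rO(\eps^4)$, so $g$ is smooth in $(U,V,\delta)$ and vanishes at $\delta=0$.

Let $F(U,V)=(U-U^2,-KV)$. Since $F'(0)$ is invertible, $F+g$ has a zero $\bu_+(\delta)$, smooth in $\delta$, with $\bu_+(0)=0$. Translating this zero to the origin replaces $g$ by $(F+g)(\cdot+\bu_+)-F$, which satisfies \eqref{e:g}. Theorem \ref{t:scaled} applies.
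\end{proof}

\begin{corollary}
For small $\mu>0$, the system \eqref{e:S} has a selected front, which travels at the linear spreading speed $2\sqrt2\,\mu^{1/4}(1+\mathrm{o}(1))$.
\end{corollary}

\begin{remark}
The speed $2\sqrt2\,\mu^{1/4}$ stated in \cite{Av} should be read to leading order. For instance, if $f_0=\mu u$ and $f_1=0$, the linear spreading speed is $2(4\mu+\mu^2)^{1/4}$.
\end{remark}

\section{Supercritical pitchfork bifurcation}\label{s:P}

Finally, with $D$, $K$ and $f_1$ as before, consider
\begin{equation}\label{e:P}
\begin{aligned}
u_t&=u_{xx}+\mu u-u^3+f_0(u,v;\mu),\qquad f_0=\rO(u^4,u|v|^2,u^2|v|,|v|^3,\mu u^2,\mu|v|^2),\\
v_t&=Dv_{xx}-Kv+f_1(u,v;\mu).
\end{aligned}
\end{equation}

\begin{thm}
For small $\mu>0$, Hypotheses \ref{h:1}--\ref{h:4} hold for \eqref{e:P} at the origin.
\end{thm}

\begin{proof}
Put $\mu=\eps^2$, $y=\eps x$, $\tau=\eps^2t$, $u=\eps U$ and $v=\eps^{3/2}V$. We obtain \eqref{e:scaled} with $p=3$, $g_0=\eps^{-3}f_0$ and $g_1=\eps^{-3/2}f_1$. Now $f_0=\rO(\eps^{7/2})$ and $f_1=\rO(\eps^2)$, and both vanish at $(U,V)=0$. So \eqref{e:g} holds, and Theorem \ref{t:scaled} applies with $g_0'(0)=0$.
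\end{proof}

\begin{corollary}
For small $\mu>0$, the system \eqref{e:P} has a selected front of speed $2\sqrt\mu$.
\end{corollary}

This completes the proof of Theorem \ref{t:main}.

\end{document}
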